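\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\title[Quantum dynamics with skew-shift potentials]{An elementary proof of quantum dynamical bounds for long-range operators with skew-shift potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the quantum dynamical upper bounds of Liu, Powell and Wang for long-range operators with skew-shift potentials, with a slightly smaller exponent. A count of pairs of orbit points takes the place of Weyl's method and of Vinogradov's mean value theorem.
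\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spreading of wavepackets under the following operators on $\ell^2(\Z)$:
\begin{equation}\label{op}
(H_{x,\omega}u)_n=\sum_{n'\in\Z}A(n,n')u_{n'}+v(f^nx)u_n .
\end{equation}
Here $x\in\T^b$ with $b\geqslant2$, the function $v:\T^b\to\R$ is real analytic, and $f$ is the skew-shift
\[
fx=(x_1+\omega,\ x_2+x_1,\ \dots,\ x_b+x_{b-1}).
\]
The hopping term is assumed to obey, for all $n,n',k\in\Z$,
\begin{gather*}
|A(n,n')|\leqslant C_1\e^{-c_1|n-n'|},\\
A(n,n')=\overline{A(n',n)},\qquad A(n+k,n'+k)=A(n,n').
\end{gather*}
For an initial state $\phi$ and $p>0$, the spreading is measured by the moment
\[
\langle|X_H|^p_\phi\rangle(T)=\sum_{n\in\Z}|n|^p|(\e^{-\ii TH}\phi,\delta_n)|^2
\]
and by its Abel mean
\[
\langle|\tilde X_H|^p_\phi\rangle(T)=\frac2T\int_0^\infty \e^{-2t/T}\langle|X_H|^p_\phi\rangle(t)\dd t .
\]
We look for bounds that hold for every phase $x$ when the frequency is Diophantine. For $\gamma>0$ and $\tau>1$, we write $\omega\in DC(\gamma,\tau)$ if
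\[
\dist(k\omega,\Z)\geqslant\gamma|k|^{-\tau}\quad\text{for all }k\in\Z\setminus\{0\}.
\]

Upper bounds of this kind go back to Damanik and Tcheremchantsev \cite{DT07,DT08}. For Schr\"odinger operators with skew-shift potentials, Han and Jitomirskaya \cite{HJ19} proved that the moments grow more slowly than any power of $T$, and Jitomirskaya and Powell \cite{JP22} bounded them by a power of $\log T$. Already for quasi-periodic potentials, logarithmic growth does occur at some phases \cite{LW26}. In the long-range case, Shamis and Sodin \cite{SS23} derived power-logarithmic bounds from a large deviation theorem (LDT) for Green's functions. Liu \cite{Liu23} reduced such bounds to a sublinear bound on the number of bad Green's functions.

The work closest to ours is that of Liu, Powell and Wang \cite{LPW24}. Assuming the LDT, they bounded both moments by $C(\log T)^{p\tau b\psi(b)+\varepsilon}$, where $\psi(b)=2^{b-1}$ for $2\leqslant b\leqslant5$ and $\psi(b)=b(b-1)$ for $b\geqslant6$. Their proof estimates exponential sums, by Weyl's method when $b\leqslant5$ and by the Bourgain--Demeter--Guth form of Vinogradov's mean value theorem \cite{BDG16} when $b\geqslant6$. It also relies on a covering lemma for semi-algebraic sets \cite[Corollary 9.6]{Bou05}, which comes from the Yomdin--Gromov theorem, and on Liu's criterion, which comes from a multi-scale analysis. We give one argument for all $b$ that needs none of these tools.

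Set
\[
\kappa(b)=(b-1)^3+\min\{b,3\}.
\]
Our result is the following.

\begin{theorem}\label{main}
Let $\omega\in DC(\gamma,\tau)$, and assume that the family \eqref{op} satisfies the LDT (defined in Section \ref{Dyn}). Let $\phi$ be compactly supported and let $p,\varepsilon>0$. Then for all $x\in\T^b$ and $T\geqslant2$,
\begin{align}
\langle|\tilde X_{H_{x,\omega}}|^p_\phi\rangle(T)&\leqslant C(\log T)^{p\tau\kappa(b)+\varepsilon},\label{QD1}\\
\langle|X_{H_{x,\omega}}|^p_\phi\rangle(T)&\leqslant C(\log T)^{p\tau\kappa(b)+\varepsilon}.\label{QD2}
\end{align}
The constant $C$ depends only on $\varepsilon,v,A,b,\gamma,\tau,\phi,p$ and the constants in the LDT.
\end{theorem}

\begin{corollary}
Let $\omega\in DC(\gamma,\tau)$ and let $v$ be non-constant. If $v$ is replaced by $\lambda v$ in \eqref{op}, then \eqref{QD1} and \eqref{QD2} hold for all sufficiently large $\lambda$.
\end{corollary}

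\begin{proof}
Under these hypotheses the LDT holds for all sufficiently large $\lambda$, by \cite[Theorem 3.14]{Liu22} as applied in \cite[Corollary 1.2]{LPW24}. So Theorem \ref{main} applies.
\end{proof}

Theorem \ref{main} contains \cite[Theorem 1.1]{LPW24}, because $\kappa(b)<b\psi(b)$ for every $b\geqslant2$. The first values are
\[
\begin{array}{c|ccccc}
b&2&3&4&5&6\\ \hline
b\psi(b)&4&12&32&80&180\\
\kappa(b)&3&11&30&67&128
\end{array}
\]
and for $b\geqslant6$ the difference is $(b-1)(2b-1)-3$.

We now describe the proof. In one dimension, a single long interval of good sites on each side of the origin is enough to confine a wavepacket. We therefore do not prove the sublinear bounds of \cite{LPW24}. We only show that every orbit has one long gap between its visits to a thin set (Theorem \ref{gap}).

Suppose that there is no such gap. By Fubini's theorem, there is then a coordinate $x_d$ which, at a positive proportion of times, is forced into a small set determined by $x_1,\dots,x_{d-1}$. Orbit points that nearly agree in $x_1,\dots,x_{d-1}$ must therefore often collide in $x_d$ later on. But the difference of their $d$th coordinates is a slowly varying polynomial in time, and it is rarely close to an integer unless its nonconstant coefficients are very small. Hence many of the points agree more closely than we assumed. Repeating this step crowds too many values of $x_1+n\omega$ into one short arc.

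Several of the ideas are borrowed. The use of one barrier for long-range operators is due to Jitomirskaya and Liu \cite{JL21}, the contour integral to Damanik and Tcheremchantsev \cite{DT08}, and the polynomial approximation of the bad set to Bourgain and Goldstein \cite{BG00}. Treating one coordinate at a time goes back to Furstenberg \cite{Fur61}. Our count of pairs is the one behind the Johnson bound for codes \cite{Joh62}. Comparing translates of a polynomial, and passing through a chain of scales, are features of Vinogradov's method (see \cite{Mon94}, and \cite{Hu26} for a recent argument that combines colliding translates with the mean value theorem). For shifts, Fourier analysis was already replaced by a spacing argument in \cite{LPT25}. The lemmas of Section \ref{Pre} are variants of classical facts, and we include their proofs.

Section \ref{Pre} contains these lemmas. The gap theorem is proved in Section \ref{Gaps}. In Section \ref{Dyn} we pass from gaps to quantum dynamics and prove Theorem \ref{main}.

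\section{Preliminary}\label{Pre}

For $y\in\T^d$, let $\|y\|=\max_i\dist(y_i,\Z)$. For $\cS\subseteq\T^b$, let $\cS^r$ be the closed $r$-neighborhood of $\cS$ in this metric.

\subsection{The skew-shift}
For $d\leqslant b$, let $\pi_d:\T^b\to\T^d$ be the projection onto the first $d$ coordinates. The skew-shift induces a map on $\T^d$, which we also call $f$. By induction on $j\geqslant0$,
\begin{equation}\label{shear}
(f^jy-f^jy')_m=\sum_{l=0}^{m-1}\binom jl(y-y')_{m-l}\pmod 1.
\end{equation}
Since $\binom jl\leqslant J^l$ for $0\leqslant j\leqslant J$, this has the following consequence. If $\|(y-y')_{d-i}\|\leqslant rJ^{-i}$ for $i_0\leqslant i<d$, then
\begin{equation}\label{stay}
\|(f^jy-f^jy')_{d-i}\|\leqslant brJ^{-i}\quad\text{for } i_0\leqslant i<d,\quad 0\leqslant j\leqslant J.
\end{equation}

\subsection{Slowly varying polynomials}
The next lemma combines a Remez-type estimate with van der Corput's first derivative test.

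\begin{lemma}\label{poly}
Let $k\geqslant1$ and $J\geqslant M\geqslant2k+2$ be integers. Let $P(s)=\sum_{i=0}^ku_i\binom si$ be a real polynomial with $|u_i|\leqslant2M^{-2}J^{1-i}$ for $1\leqslant i\leqslant k$. If $|u_i|>M^{k-1}J^{-i}$ for some $i\geqslant1$, then
\[
\#\{0\leqslant j<J:\|P(j)\|\leqslant1/M\}\leqslant42k^2J/M .
\]
\end{lemma}

\begin{proof}
On $[0,J]$ the derivative of $\binom si$ is at most $J^{i-1}$ in absolute value, so $|P'|\leqslant2kM^{-2}\leqslant1/M$ there. It therefore suffices to bound $\int_0^J\chi(P(s))\dd s$, where $\chi$ is the indicator function of $\{y\in\R:\|y\|\leqslant2/M\}$.

Let $E=\{s\in[0,J]:|P'(s)|\leqslant1/J\}$. Suppose that $E$ contains $k$ points at mutual distances at least $kJ/M$. Differentiating the Lagrange interpolation formula for $P'$ at these points gives, on $[0,J]$ and for $1\leqslant i\leqslant k$,
\[
|P^{(i)}|\leqslant\frac{k!}{J}\cdot\frac{J^{k-i}}{(kJ/M)^{k-1}}\leqslant M^{k-1}J^{-i}.
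\]
This contradicts the hypothesis, since $u_i$ is the $i$th forward difference of $P$ at $0$, and hence an average of $P^{(i)}$ over $[0,i]$. So $E$ is covered by $k-1$ intervals of length $2kJ/M$, and $\Leb(E)\leqslant2k^2J/M$.

Up to finitely many points, $[0,J]\setminus E$ consists of at most $3k$ intervals $I$ on which $P'$ is monotone and $|P'|>1/J$. The function $\Psi(y)=\int_0^y(\chi-4/M)$ is periodic and bounded by $4/M$. Integration by parts gives
\[
\bigg|\int_I\Big(\chi(P)-\frac4M\Big)\dd s\bigg|=\bigg|\int_I\frac{(\Psi\circ P)'}{P'}\dd s\bigg|\leqslant\frac4M\cdot3J .
\]
Altogether, $\int_0^J\chi(P)\dd s\leqslant(2k^2+4+36k)J/M\leqslant42k^2J/M$.
\end{proof}

\subsection{Diophantine condition}
The arithmetic of $\omega$ enters only through the following lemma.

\begin{lemma}\label{rot}
Let $\omega\in DC(\gamma,\tau)$, $Q\geqslant1$ and $N\geqslant Q^\tau/\gamma$ with $N\in\Z$. Then an arc of length at most $2/Q$ contains $x_1+n\omega$ for at most $10N/Q$ integers $0\leqslant n<N$.
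\end{lemma}

\begin{proof}
By Dirichlet's theorem, there are coprime integers $a,q$ with $1\leqslant q\leqslant N$ and $|q\omega-a|<1/N$. The Diophantine condition forces $q>Q$. For $q$ consecutive values of $n$, the points $x_1+n\omega$ lie within $1/q$ of distinct points of a translate of $q^{-1}\Z/\Z$. So at most $2q/Q+3\leqslant5q/Q$ of them lie in the arc. Finally, $[0,N)$ is covered by at most $2N/q$ such blocks.
\end{proof}

\subsection{Zero sets}
We need only a crude form of the estimate for tubes around algebraic sets (compare \cite{Won93}).

\begin{lemma}\label{tube}
Let $F\not\equiv0$ be a trigonometric polynomial on $\T^b$ of degree at most $B\geqslant1$ in each variable. Then for all $r>0$,
\[
\Leb(\{F=0\}^r)\leqslant10b^2(2B+1)^{b+2}r .
\]
\end{lemma}

\begin{proof}
Put $\zeta_i=\e^{2\pi\ii x_i}$ and write $F(x)=(\zeta_1\cdots\zeta_b)^{-B}P(\zeta)$, where $P$ is a polynomial of degree at most $D=2B$ in each variable. Let $\eta=10bDr$, and let $Q$ be any nonzero polynomial among the derivatives $\partial^\alpha P$, including $P$ itself. As a function of $\zeta_i$, the quotient $\partial_iQ/Q$ is the sum of $1/(\zeta_i-w)$ over the roots $w$ of $Q$. A disc of radius $\eta$ meets the unit circle in a set of normalized measure at most $\eta$. By Fubini's theorem, $Q\neq0$ and $|\partial_iQ|\leqslant(D/\eta)|Q|$ outside a set of $x$ of measure at most $D\eta$.

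Remove these sets for all $Q$ and $i$. Their total measure is at most $b(D+1)^bD\eta$, which is within the stated bound. At each remaining $x$, we have $P(\zeta)\neq0$ and $|\partial^\alpha P(\zeta)|\leqslant(D/\eta)^{|\alpha|}|P(\zeta)|$ for all $\alpha$. If $\|x'-x\|\leqslant r$, Taylor's formula gives
\[
|P(\zeta')-P(\zeta)|\leqslant(\e^{2\pi rbD/\eta}-1)|P(\zeta)|<|P(\zeta)|,
\]
so $F(x')\neq0$.
\end{proof}

\section{Long gaps: counting pairs}\label{Gaps}

\begin{theorem}\label{gap}
Let $\omega\in DC(\gamma,\tau)$ and $\theta=10^{-3}b^{-8}$. Let $M\geqslant2b$ and $1\leqslant L\leqslant M$ be integers, and put $N=\lceil M^{\tau\kappa(b)}/\gamma\rceil$. Suppose that $\cS\subseteq\T^b$ satisfies
\begin{equation}\label{thin}
L\cdot\Leb(\cS^{2b^3/M})<\theta^b .
\end{equation}
Then for every $x\in\T^b$ there is an integer $0\leqslant n<N$ such that
\[
f^{n+j}x\notin\cS\quad\text{for all }0\leqslant j<L .
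\]
\end{theorem}

\begin{proof}
Suppose that the conclusion fails for some $x$.

\smallskip
{\bf Step 1: Choosing a coordinate.}
For $0\leqslant d\leqslant b$ and $y\in\T^d$, put $r_d=2b^2(b-d)/M$ and
\begin{gather*}
h(y,r)=\Leb\{w\in\T^{b-d}:(y,w)\in\cS^r\},\\
g_d(y)=\sum_{j=0}^{L-1}h(f^jy,r_d).
\end{gather*}
Here $\T^0$ is a point of measure one. By \eqref{thin} we have $g_0<\theta^b$, and by our supposition $g_b(f^nx)\geqslant1$ for $0\leqslant n<N$. So for each such $n$ there is $1\leqslant d\leqslant b$ with
\begin{equation}\label{type}
g_d(\pi_df^nx)\geqslant\theta^{b-d},\qquad g_{d-1}(\pi_{d-1}f^nx)<\theta^{b-d+1}.
\end{equation}
Fix $d$ so that the set $Z$ of integers $0\leqslant n<N$ satisfying \eqref{type} has at least $N/b$ elements. Write $k=d-1$ and $y(n)=\pi_df^nx$, and divide $\T$ into $M$ equal half-open arcs.

\smallskip
{\bf Step 2: The last coordinate lies in few arcs.}
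Let $W\subseteq Z$ be nonempty, and suppose that
\begin{equation}\label{cluster}
\|y_{d-i}(n)-y_{d-i}(n')\|\leqslant2bM^{-i-1}\quad\text{for } n,n'\in W,\ 1\leqslant i\leqslant k .
\end{equation}
We claim that the points $y_d(n)$, $n\in W$, occupy fewer than $\theta M$ of the arcs.

Let $U$ be the union of the occupied arcs, and let $\bar y=\pi_{d-1}f^{n_0}x$ for some $n_0\in W$. Given $\xi\in U$, choose $n\in W$ with $\|\xi-y_d(n)\|\leqslant1/M$. By \eqref{stay} with $i_0=0$, $J=M$ and $r=2b/M$,
\[
\|f^j(\bar y,\xi)-f^jy(n)\|\leqslant2b^2/M=r_{d-1}-r_d\quad\text{for }0\leqslant j<L .
\]
Consequently,
\[
\sum_{j=0}^{L-1}h(f^j(\bar y,\xi),r_{d-1})\geqslant g_d(y(n))\geqslant\theta^{b-d}.
\]
Since $f^j(\bar y,\xi)=(f^j\bar y,\xi+\text{const})$, the integral of the left side over $\xi\in\T$ equals $g_{d-1}(\bar y)$, which is less than $\theta^{b-d+1}$. Hence $\Leb(U)<\theta$, as claimed.

If $d=1$, condition \eqref{cluster} is empty and we may take $W=Z$. Lemma \ref{rot} with $Q=M$ then gives $\#Z\leqslant10\theta N<N/b$, a contradiction. From now on $k\geqslant1$.

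\smallskip
{\bf Step 3: Discarding sparse times.}
Call $J=M^s$ a \emph{scale} if $s$ is an integer with $1\leqslant s\leqslant k^2+2$. There are at most $b^2$ scales. Each is at most $N$, because $k^2+2\leqslant\kappa(d)\leqslant\kappa(b)$ and $\gamma<1$. Put $\eta=1/(4b^3)$, and let $Z_0$ be the set of $n\in Z$ such that
\begin{equation}\label{dense}
\#(Z\cap[n,n+J))\geqslant\eta J\quad\text{for every scale }J .
\end{equation}
Fix a scale $J$, and cover $[0,N)$ by at most $2N/J$ blocks of length $J$. If $n$ is the first element of $Z$ in a block that violates the inequality in \eqref{dense}, then all violating elements of that block lie in $Z\cap[n,n+J)$. So there are fewer than $\eta J$ of them. It follows that
\[
\#Z_0\geqslant N/b-2\eta b^2N=N/(2b).
\]

\smallskip
{\bf Step 4: Counting pairs.}
Say that $Y\subseteq Z_0$ \emph{has radii} $(\rho_i)$ if, for each $1\leqslant i\leqslant k$, the points $y_{d-i}(n)$, $n\in Y$, lie within $\rho_i$ of a single point of $\T$.

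\smallskip
\noindent\emph{Claim. Let $J$ be a scale. If $Y\subseteq Z_0$ is nonempty and has radii $(M^{-2}J^{1-i})$, then some $Y'\subseteq Y$ with $\#Y'\geqslant20b^2\,\#Y/M$ has radii $(M^{k-1}J^{-i})$.}

\smallskip
Let $m=\#Y$. Let $\mathcal N$ be the number of triples $(n,n',j)$ with $n,n'\in Y$, $0\leqslant j<J$ and
\[
\|y_d(n+j)-y_d(n'+j)\|\leqslant1/M .
\]
Put $Y_j=\{n\in Y:n+j\in Z\}$ for $0\leqslant j<J$. By \eqref{dense}, $\sum_j\#Y_j\geqslant\eta Jm$. By \eqref{stay} with $i_0=1$ and $r=2M^{-2}J$, and since $J\geqslant M$, each set $W=j+Y_j$ satisfies \eqref{cluster}. So the points $y_d(n+j)$, $n\in Y_j$, occupy fewer than $\theta M$ arcs. Counting pairs in the same arc, and using the Cauchy--Schwarz inequality twice, we get
\begin{equation}\label{lower}
\mathcal N\geqslant\sum_{j=0}^{J-1}\frac{(\#Y_j)^2}{\theta M}\geqslant\frac{\eta^2}{\theta}\cdot\frac{Jm^2}{M}\geqslant62b^2\,\frac{Jm^2}{M}.
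\end{equation}

Call $(n,n')\in Y\times Y$ \emph{close} if $\|y_{d-i}(n)-y_{d-i}(n')\|\leqslant M^{k-1}J^{-i}$ for all $1\leqslant i\leqslant k$. Consider a pair that is not close, and for $0\leqslant i\leqslant k$ let $u_i\in[-\frac12,\frac12]$ represent $y_{d-i}(n)-y_{d-i}(n')$. By \eqref{shear},
\[
y_d(n+j)-y_d(n'+j)=\sum_{i=0}^ku_i\binom ji\pmod1 .
\]
Lemma \ref{poly} shows that this pair contributes at most $42b^2J/M$ to $\mathcal N$. A close pair contributes at most $J$. Comparing with \eqref{lower}, we find at least $20b^2m^2/M$ close pairs. Thus some $n\in Y$ is close to at least $20b^2m/M$ elements of $Y$, and we take these as $Y'$. This proves the claim.

\smallskip
{\bf Step 5: Iteration.}
We show that there is a set $Y\subseteq Z_0$ such that
\begin{equation}\label{goal}
\#Y\geqslant20b^2\,\#Z_0\,M^{-\kappa(d)}
\end{equation}
and the points $y_1(n)$, $n\in Y$, lie in an arc of length $2M^{-\kappa(d)}$.

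If $k=1$, then $\kappa(d)=3$. By the pigeonhole principle, a subset of $Z_0$ of proportion at least $M^{-2}$ has radius $M^{-2}$. One application of the claim, with $J=M^3$, gives $Y$.

If $k\geqslant2$, then $\kappa(d)=k^3+3$. Start with $J=M^{2k}$, and divide $\T^k$ into
\[
\prod_{i=1}^kM^2J^{i-1}=M^{k^3-k^2+2k}
\]
boxes with sides $M^{-2}J^{1-i}$. The most popular box gives a subset of $Z_0$ to which the claim applies. For $J\geqslant M^{2k}$ and $1\leqslant i\leqslant k$, we have
\[
M^{k-1}J^{-i}\leqslant M^{-2}(MJ)^{1-i}.
\]
So the conclusion of the claim at scale $J$ implies its hypothesis at scale $MJ$. We may therefore apply it successively with $J=M^{2k},M^{2k+1},\dots,M^{k^2+2}$. This makes $k^2-2k+3$ applications, and \eqref{goal} holds because
\[
(k^3-k^2+2k)+(k^2-2k+3)=k^3+3 .
\]
The final radius for the coordinate $y_1=y_{d-k}$ is $M^{k-1-k(k^2+2)}\leqslant M^{-k^3-3}$, as required.

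Now $y_1(n)=x_1+n\omega$, so Lemma \ref{rot} with $Q=M^{\kappa(d)}$ gives $\#Y\leqslant10N/Q$. On the other hand, \eqref{goal} and Step 3 give $\#Y\geqslant10bN/Q$. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Dyn}

\subsection{Large deviation, long gaps, and quantum dynamics}
Write $H_x=H_{x,\omega}$, and fix $K$ with $\sigma(H_x)\subseteq[-K+1,K-1]$ for all $x$. For $\Lambda=[-R,R]\cap\Z$, let $H_{x,\Lambda}$ be the compression of $H_x$ to $\ell^2(\Lambda)$, and let $G=(H_{x,\Lambda}-z)^{-1}$.

The family $H_x$ \emph{satisfies the LDT} if there are $0<\sigma_1<1$ and $\sigma_2,c_2,\epsilon_0,R_0>0$ with the following property. For every integer $R\geqslant R_0$ and every $z$ with $|\Re z|\leqslant K$ and $0<\Im z\leqslant\epsilon_0$, there is a set $X_R\subseteq\T^b$ with $\Leb(X_R)\leqslant\e^{-R^{\sigma_2}}$ such that, for $x\notin X_R$,
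\begin{equation}\label{LDT}
\begin{aligned}
\|G\|&\leqslant\e^{R^{\sigma_1}},\\
|G(n,n')|&\leqslant\e^{-c_2|n-n'|}\quad\text{for }|n-n'|\geqslant R/10 .
\end{aligned}
\end{equation}
This is the hypothesis of \cite{LPW24}, with $X_R$ allowed to depend on $z$. Taking adjoints extends it to $-\epsilon_0\leqslant\Im z<0$.

For the rest of the paper we assume the hypotheses of Theorem \ref{main} and put $c=\min\{c_1,c_2\}$. Constants $C$, and the meaning of ``large'', never depend on $x$, $z$ or the time $t$.

\begin{lemma}\label{local}
Let $R$ be large, $|\Re z|\leqslant K$ and $0<|\Im z|\leqslant\epsilon_0$. There is a set $\cS\subseteq\T^b$ with the following properties.
\begin{enumerate}
\item $\Leb(\cS^r)\leqslant R^Cr$ for all $r\geqslant\e^{-R^{\sigma_2}/b}$.
\item If $f^nx\notin\cS$, and if $u\in\ell^2(\Z)$ satisfies $(H_x-z)u=0$ on $[n-R,n+R]$, then
\[
|u_n|\leqslant\tfrac12\sup_{m\in\Z}\e^{-c|m-n|/2}|u_m| .
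\]
\end{enumerate}
\end{lemma}

\begin{proof}
Truncating the Fourier series of $v$ gives a real trigonometric polynomial $\tilde v$ of degree at most $CR^2$ with $\|v-\tilde v\|_\infty\leqslant\e^{-R^2}$. Define $\tilde H_{x,\Lambda}$ and $\tilde G$ with $\tilde v$ in place of $v$, and put
\[
F(x)=|\det(\tilde H_{x,\Lambda}-z)|^2\bigg(\sum_{m\in\Lambda}\e^{2c|m|}|\tilde G(0,m)|^2-\e^{cR/2}\bigg).
\]
The determinant never vanishes, since $z$ is not real. For $m\in\Lambda$, the linear part of $f^m$ has integer entries of size at most $R^{b-1}$. By Cramer's rule, $F$ is therefore a real trigonometric polynomial of degree at most $R^C$. Let $\cS=\{F\geqslant0\}$.

If $x\notin X_R$, then \eqref{LDT} and a Neumann series give $\|\tilde G-G\|\leqslant2\e^{2R^{\sigma_1}-R^2}\leqslant\e^{-cR}$. Hence
\[
\e^{c|m|}|\tilde G(0,m)|\leqslant\e^{R^{\sigma_1}+cR/10}+1\quad\text{for }m\in\Lambda,
\]
and $F(x)<0$ when $R$ is large. Now let $r$ be as in (1). Every ball of radius $r$ has measure greater than $\Leb(X_R)$, so it contains a point where $F<0$. If its center lies in $\cS$, it also contains a zero of $F$. Thus $\cS^r\subseteq\{F=0\}^{2r}$, and (1) follows from Lemma \ref{tube}.

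In (2) we may assume $n=0$, because $H_{f^nx}$ is a translate of $H_x$. The equation for $u$ on $\Lambda$ gives
\[
u_0=\sum_{m\in\Lambda}\tilde G(0,m)\Big((\tilde v-v)(f^mx)\,u_m-\sum_{m'\notin\Lambda}A(m,m')u_{m'}\Big).
\]
Since $F(x)<0$, we have $|\tilde G(0,m)|\leqslant\e^{cR/4-c|m|}$. Therefore
\[
|u_0|\leqslant(2R+1)\e^{cR/4}\Big(\e^{-R^2}+C_1\sum_{|m'|>R}\e^{-c|m'|/2}\Big)\sup_m\e^{-c|m|/2}|u_m| .
\]
The factor in front of the supremum tends to $0$ as $R\to\infty$.
\end{proof}

\begin{theorem}\label{tail}
Let $0<\beta<1/(\tau\kappa(b))$. Then for all $x\in\T^b$, $n\in\Z$ and $t\geqslant0$,
\[
|(\e^{-\ii tH_x}\phi,\delta_n)|\leqslant C(1+t)^2\e^{-|n|^\beta}.
\]
\end{theorem}

\begin{proof}
Let $T=1+t+1/\epsilon_0$, and let $\Gamma$ be the positively oriented boundary of the rectangle $|\Re z|\leqslant K$, $|\Im z|\leqslant1/T$. On $\Gamma$ we have $|\e^{-\ii tz}|\leqslant\e$ and $\|(H_x-z)^{-1}\|\leqslant T$. Moreover,
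\begin{equation}\label{contour}
\e^{-\ii tH_x}\phi=-\frac1{2\pi\ii}\int_\Gamma\e^{-\ii tz}(H_x-z)^{-1}\phi\dd z .
\end{equation}
Fix a non-real $z\in\Gamma$ and put $u=(H_x-z)^{-1}\phi$, so that $\|u\|_2\leqslant CT$.

Fix $\alpha$ with $\beta\tau\kappa(b)<\alpha<1$. For a large integer $M$, set
\[
L=\lceil M^\alpha\rceil,\qquad R=\lceil(\log M)^{2/\sigma_2}\rceil,\qquad N=\lceil M^{\tau\kappa(b)}/\gamma\rceil .
\]
Let $\cS$ be given by Lemma \ref{local}. Since $\e^{-R^{\sigma_2}/b}\leqslant1/M$ and $LR^C/M\to0$, condition \eqref{thin} holds. Apply Theorem \ref{gap} to $f^{-3N}x$ and to $f^Nx$. We obtain intervals $I_-\subseteq[-3N,-N]$ and $I_+\subseteq[N,3N]$, each of $L$ integers, such that $f^nx\notin\cS$ for $n\in I=I_-\cup I_+$. For large $M$, the support of $\phi$ lies in $(-N+R,N-R)$. So Lemma \ref{local}(2) applies to $u$ at every $n\in I$.

We first show that $u$ is small in the middle of $I_\pm$. Let $\rho(n)=\dist(n,\Z\setminus I)$ and $U=\sup_n\e^{c\rho(n)/2}|u_n|$, which is finite. Since $\rho$ is $1$-Lipschitz, Lemma \ref{local}(2) gives $\e^{c\rho(n)/2}|u_n|\leqslant U/2$ for $n\in I$. Hence $U\leqslant\sup_{n\notin I}|u_n|\leqslant CT$. Choose $n_\pm\in I_\pm$ with $\rho(n_\pm)\geqslant L/2$. Then, for either sign,
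\begin{equation}\label{middle}
|u_m|\leqslant CT\e^{-cL/4}\e^{c|m-n_\pm|/2}\quad\text{for all }m\in\Z .
\end{equation}

Next let $\chi$ be the indicator function of $\Z\setminus[n_-,n_+]$. Since $\chi\phi=0$, we have $(H_x-z)\chi u=[A,\chi]u$. If $\chi(n)\neq\chi(m)$, then $|n-m|=|n-n_\pm|+|m-n_\pm|$ for one of the two signs. Bounding the $\ell^2$ norm by the $\ell^1$ norm and using \eqref{middle}, we get
\begin{align*}
\|\chi u\|_2&\leqslant T\|[A,\chi]u\|_1\\
&\leqslant CT^2\e^{-cL/4}\sum_\pm\sum_{n,m\in\Z}\e^{-c|n-n_\pm|-c|m-n_\pm|/2}\leqslant CT^2\e^{-cL/4}.
\end{align*}
In particular, $|u_n|\leqslant CT^2\e^{-cL/4}$ for $|n|>3N$. This bound is uniform in $z$, so \eqref{contour} yields
\[
|(\e^{-\ii tH_x}\phi,\delta_n)|\leqslant C(1+t)^2\e^{-cL/4}\quad\text{for }|n|>3N .
\]

Given $n$ with $|n|$ large, take the largest $M$ for which $3N<|n|$. Then $L\geqslant C^{-1}|n|^{\alpha/(\tau\kappa(b))}$, and so $cL/4\geqslant|n|^\beta$. The finitely many remaining $n$ are covered by increasing $C$.
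\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\beta$ by $p/\beta=p\tau\kappa(b)+\varepsilon$, and put $n_t=(4\log(2+t))^{1/\beta}$. For $|n|>n_t$ we have $(1+t)^4\leqslant\e^{|n|^\beta}$. Use unitarity for $|n|\leqslant n_t$ and Theorem \ref{tail} for $|n|>n_t$. This gives, for all $t\geqslant0$,
\[
\langle|X_{H_x}|^p_\phi\rangle(t)\leqslant n_t^p\|\phi\|_2^2+C\sum_{n\in\Z}|n|^p\e^{-|n|^\beta}\leqslant C(\log(2+t))^{p/\beta},
\]
which proves \eqref{QD2}. Substituting $t=sT$ with $T\geqslant2$, and using $2+sT\leqslant T(2+s)$, we obtain
\[
\langle|\tilde X_{H_x}|^p_\phi\rangle(T)\leqslant C\int_0^\infty\e^{-2s}\big(\log T+\log(2+s)\big)^{p/\beta}\dd s\leqslant C(\log T)^{p/\beta}.
\]
This is \eqref{QD1}.
\end{proof}

\end{document}
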